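\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hp}{H_1^{\perp(1)}}
\newcommand{\Hh}{\hat{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\Big\langle\!\!\Big\langle}
\newcommand{\RR}{\Big\rangle\!\!\Big\rangle}
\newcommand{\sh}{\hat{s}}
\newcommand{\tH}{\hat{t}}
\newcommand{\uh}{\hat{u}}
\newcommand{\sg}{\hat{\sigma}}
\newcommand{\nn}{\nonumber}

\title{Master formula for the twist-3 fragmentation contribution\\ to single transverse-spin asymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the non-pole twist-3 fragmentation contribution to the production of a spinless hadron in an arbitrary massless tree-level process. Color gauge invariance is shown for any number of coherent gluons. The cross section is reduced to a master formula that contains only on-shell amplitudes and no auxiliary light-cone vector, which proves its frame independence for all such processes. For SIDIS at large transverse momentum we find a combination of three single-spin structure functions from which the whole leading-order fragmentation contribution cancels.
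\end{abstract}

\section{Introduction}

At large transverse momentum, a single transverse-spin asymmetry (SSA) is a twist-3 observable of collinear factorization. It can originate in the distributions of the colliding hadrons or in the fragmentation process. Fragmentation matrix elements carry their own phase, so they contribute through the \emph{non-pole} part of the hard scattering.

This contribution has been worked out one reaction at a time. For $pp$ collisions it was obtained in \cite{KYZ,MP}. For semi-inclusive DIS (SIDIS), following \cite{YZ}, Kanazawa and Koike \cite{KK1,KK2} derived the complete leading-order formula. They showed its color gauge invariance in the Feynman gauge for the subprocess $\gamma^*q\to qg$ with one coherent gluon. The method was later extended to gluon fragmentation \cite{KYY,IKYY}, and one-loop factorization has been verified for SIDIS integrated over transverse momentum \cite{SS}. The hard parts depend on an auxiliary light-cone vector $w$. After they have been computed, one finds that a Lorentz invariance relation removes this dependence \cite{KKMPS,GKPP,KYY}. To our knowledge this has not been proved for a general process. Nor is there a counterpart of the formulas that express soft-pole contributions through Born amplitudes \cite{Ratcliffe,KT}.

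In this paper we treat all massless tree-level hard processes together. We first obtain the gauge-invariant cross section with complete gauge links. We then eliminate $w$ and arrive at our main result, the master formula (\ref{master}). For $2\to2$ scattering it gives the twist-3 hard factors in terms of twist-2 ones, Eq.~(\ref{twotwo}). For SIDIS we obtain the relation (\ref{null}), which separates the distribution mechanism from the fragmentation mechanism.

Several of our tools come from other work. Gauge links at subleading twist were studied in \cite{BM}. The use of dressed collinear fields and of a background gauge is familiar from soft-collinear effective theory and from operator expansions \cite{SCET,Abbott,VMS}. We use on-shell recursion \cite{BCFW} in the way it is used to derive soft theorems \cite{Casali}. The subleading collinear expansion of general tree amplitudes is due to Czakon, Eschment and Schellenberger \cite{CES}; see also \cite{DS}. Our intermediate result (\ref{R}) is one helicity component of such an expansion, and we derive it in the form that we need. The new step is to combine it with the fragmentation matrix elements and their operator relations.

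\section{Collinear twist-3 formalism for an arbitrary hard process}

We consider two massless incoming particles that produce a spinless hadron $h$ and any number of quarks, gluons, photons or leptons at generic wide angles. The $n$ external particles of the hard process other than the fragmenting partons will be called hard legs. Their momenta $p_j$ are all counted as outgoing, and a virtual photon is represented by its lepton pair. The hard part is taken at tree level.

As in \cite{KK1,KK2}, we assume the twist-2 factorization of the incoming hadrons. We also assume that fields with zero momentum fraction do not contribute to the fragmentation matrix elements \cite{MM,KKMPS}. Every fragmenting parton then has a positive momentum fraction.

\subsection{Twist-3 fragmentation functions}

Let $P_h^2=w^2=0$, $P_h\cdot w=1$, $K=P_h/z$ and $D_\mu=\partial_\mu-igA_\mu$. With the gauge link $\mathcal W(x)=[x+\infty w,x]$ we define
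\begin{equation}
\Psi=\mathcal W\psi,\qquad g\A_\mu=\mathcal W\,iD_\mu\mathcal W^\dagger,\qquad
\chi=\tfrac12\slashed P_h\slashed w\,\Psi .
\end{equation}
Then $w\cdot\A=0$ and $w\cdot\partial\,\A^\alpha_\perp=\mathcal W w_\beta F^{\beta\alpha}\mathcal W^\dagger$. Thus $\A_\perp$ is the field strength with its links, divided by the gluon's momentum fraction. We abbreviate
\begin{equation}
\la O';O\ra=\frac1N\sum_X\int\frac{d\lambda}{2\pi}e^{-i\lambda/z}
\la0|O'(0)|hX\ra\la hX|O(\lambda w)|0\ra ,
\end{equation}
with a color trace and $N$ colors. The matrix elements we need are $\la\chi;\bar\chi\ra=\slashed KD_1(z)$ and
\begin{align}
\la\chi;k_\perp^\alpha\bar\chi\ra&=iM_h\,\slashed K\gamma_\perp^\alpha\,\Hp(z),\nn\\
\la\chi;[\bar\chi\,g\A_\perp^\alpha]_\xi\ra&=M_h\,\slashed K\gamma_\perp^\alpha\,\frac{\Hh^*(z,\xi)}{1-\xi},\label{FF}\\
\la g\A_\perp^{c\alpha};[\bar\chi_jT^c\chi_i]_\xi\ra&=M_h\,(\slashed K\gamma_\perp^\alpha)_{ij}\,\tilde G(z,\xi).\nn
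\end{align}
Here $k$ is the total momentum created by $O$. The symbol $[\cdots]_\xi$ denotes the density in the quark's share $\xi\in(0,1)$ of $k\cdot w$. The real function $\Hp$ is the first moment of the Collins function, and $\Hh(z,\xi)$ is $\Hh_{FU}(z,z/\xi)$ of \cite{KKMPS}. Up to normalization and complex conjugation, $\Hp$, $\Hh$ and $\tilde G$ are the functions $\tilde e$, $\hat E_F$ and $\tilde E_F$ of \cite{KK1}.

We quote two operator relations from \cite{KKMPS}; see also Eqs.~(14) and (31) of \cite{GKPP}. The equation of motion gives
\begin{equation}
\int_0^1d\xi\,\frac{\Hh}{1-\xi}=\frac{-E+i\tilde H}{2z},\qquad \tilde H=H+2z\Hp ,\label{EOM}
\end{equation}
where $E(z)$ and $H(z)$ are the real two-parton twist-3 functions. Combined with this, the Lorentz invariance relation reads
\begin{equation}
\frac{d}{dz}\big(z\Hp\big)=2\,{\rm Im}\,J,\qquad J(z)=\int_0^1d\xi\,\frac{2-\xi}{(1-\xi)^2}\,\Hh .\label{LIR}
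\end{equation}
As there, we take the functions to vanish at the endpoints fast enough for the integrals to converge and for boundary terms to drop.

\subsection{Ward identity for any number of coherent gluons}

An internal line of a hard tree diagram has, in the collinear limit, the momentum $p_I+yK$. Here $p_I$ is the sum over a nonempty proper subset $I$ of the hard legs, and $0\le y\le1$. If $I$ contains neither or both of the incoming particles, this momentum is timelike. If it contains one, it is a momentum transfer from a massless particle and is spacelike. The only exceptions are the momenta $\pm p_j$ of the external lines themselves. The hard part therefore has no pole in the support and can be expanded in the transverse momenta.

We write each field as $\phi+\phi_h$, with $\phi$ collinear to $P_h$ and $\phi_h$ hard. For the hard gluon field $a_\mu$ we choose the background Feynman gauge, $-\frac12(D^\mu[A]a_\mu)^2$. The action $S_h[\phi,\phi_h]$ of the hard fields is then invariant under a gauge transformation of $\phi$ together with a color rotation of $\phi_h$.

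Let $\mathcal T[\phi]$ be the sum of all tree diagrams with hard internal lines, the $n$ hard legs, and any number of off-shell collinear legs. It is the stationary value of the part of $S_h$ that is linear in each of the $n$ external waves. These waves are held fixed, and all other components of $\phi_h$ are varied. The component with momentum $-p_j$ multiplies the free equation of the $j$th wave and drops out. The remaining components have invertible propagators, so the stationary point is unique order by order in $\phi$.

Now take a gauge parameter $\theta$ built from collinear modes with positive fractions. Invariance of $S_h$ gives
\begin{equation}
\delta_\theta\phi\cdot\frac{\partial S_h}{\partial\phi}+\delta_\theta\phi_h\cdot\frac{\partial S_h}{\partial\phi_h}=0 .
\end{equation}
Every term of $\delta_\theta\phi_h$ carries some collinear momentum, so it has no external-wave component. The second term therefore vanishes at the stationary point, while the first equals $\delta_\theta\mathcal T$. Hence $\mathcal T$ is invariant, order by order, under all transformations generated by such $\theta$. The link $\mathcal W$ is one of them, because the denominators in its expansion are sums of positive fractions. We conclude that
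\begin{equation}
\mathcal T[\bar\psi,\psi,A]=\mathcal T[\bar\Psi,\Psi,\A] .\label{ward}
\end{equation}
All gluons $w\cdot A$ have been absorbed into the links. The ghost-like term that had to be examined in \cite{KK1} does not arise in this gauge.

The choice of gauge does not affect on-shell amplitudes. Suppose that $\phi$ solves the field equations. The covariant divergence of the equation for $a_\mu$ then gives $D^\mu[A+a]D_\mu[A]\,(D[A]\cdot a)=0$. The external waves are transverse, so $D[A]\cdot a=0$ by induction on the number of legs. Thus $\phi+\phi_h$ solves the gauge-invariant equations, and $\mathcal T$ generates the usual tree amplitudes.

We next expand (\ref{ward}) in powers of $\Lambda/Q$. The quantities $\chi$, $\A_\perp$ and $k_\perp$ count as one power. The quantities $\Psi-\chi$, $P_h\cdot\A$ and $P_h\cdot k$ count as two. The twist-3 cross section is the interference of a second-order term with a first-order one. For a spinless hadron, both must have the same color, flavor and angular momentum $j_z$ about the collinear axis. This leaves two cases.
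\begin{itemize}
\item The first-order term is a quark, with $j_z=\pm\frac12$. We eliminate $\bar\Psi-\bar\chi$ by the equation of motion,
\begin{equation}
\bar\Psi=\bar\chi\Big[1-\frac{(\slashed k_\perp+g\slashed{\A}_\perp)\slashed w}{2k\cdot w}\Big].\label{bad}
\end{equation}
The second-order terms are then $k_\perp\bar\chi$ and $\bar\chi\A_\perp$. Antiquarks follow by charge conjugation.
\item The first-order term is a gluon, with $j_z=\pm1$. The terms $k_\perp\A_\perp$, $P_h\cdot\A$ and $\A_\perp\A_\perp$ have even $j_z$ and drop out. Only a $q\bar q$ pair with equal helicities remains.
\end{itemize}
The gauge-invariant matrix elements (\ref{FF}) therefore give the complete twist-3 fragmentation contribution.

\subsection{Hard parts as on-shell amplitudes}

Our conventions are $\slashed k=|k\ra[k|+|k]\la k|$ and $s_{ij}=\la ij\ra[ji]=2p_i\cdot p_j$. An outgoing quark of positive helicity has $\bar u=[k|$. A gluon $b$ of negative helicity has $\varepsilon_-^\mu=\la b|\gamma^\mu|r]/(\sqrt2[br])$, with reference spinor $r$. The quark-gluon vertex is $ig\gamma^\mu T^c$ and a sum of diagrams is $i\M$.

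Let $|\eta]$ be the square spinor of $w$, scaled so that $[K\eta]=1$, and let $e^\mu=\frac12\la K|\gamma^\mu|\eta]$. Then
\begin{equation}
\slashed K\gamma_\perp^\alpha=2e^\alpha\,|K][K|+\text{mirror},\qquad
-\frac{[K|\slashed e\slashed w}{2K\cdot w}=[\eta| .\label{id}
\end{equation}
By ``mirror'' we mean the exchange of angle and square spinors. It reverses the helicities of the fragmenting partons and sends $\varepsilon_\mp$ to $-\varepsilon_\pm$. The fragmentation functions, explicit factors of $i$ and the states of the hard legs are left unchanged. Every step below has a mirror image, which we do not write out.

Let $\M_\pm$ be the Born amplitudes for a quark of momentum $K$ and helicity $\pm$. We normalize the twist-2 quark contribution as
\begin{equation}
\sigma=\int\frac{dz}{z^2}\,D_1\,\LL\M_+^\dagger\M_++\M_-^\dagger\M_-\RR .
\end{equation}
The double bracket contains the flux, the parton distributions with their Hermitian spin density matrices, and the color and helicity sums. It also contains the phase space of the hard legs with any cuts, and the factor $\delta^4(K+\sum p_j)$.

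Consider first the matrix element with $k_\perp$. By (\ref{id}), it selects the component $k_\perp=\beta e$ and the product $\M_-^\dagger\M_+$. This component changes $K$ into $|K\ra([K|+\beta[\eta|)$. By (\ref{bad}), it changes the quark spinors on both sides of the cut in the same way. The parton thus stays on shell, and the contribution is
\begin{equation}
2iM_h\Hp\,\nabla_\eta(\M_-^\dagger\M_+)+\text{mirror},\qquad
\nabla_\eta=|\eta]\cdot\frac{\partial}{\partial|K]} .\label{kin}
\end{equation}
The derivative also acts on $\delta^4$. The mirror term is the complex conjugate of the displayed one.

For the quark-gluon matrix element, write the relevant part of $\mathcal T$ as $\bar\Psi\Gamma+\bar\Psi g\A^c_\alpha\Gamma^{c\alpha}$, so that $\M_+=[K|\Gamma(K)$. The matrix element projects the color with $\Pc X=T^cX^c/C_F$. From (\ref{bad}) and (\ref{id}), the coefficient of the component $g\A_\perp=e$ is
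\begin{equation}
C(\xi)=[\eta|\Gamma(K)+[K|\,e_\alpha\Pc\Gamma^\alpha .
\end{equation}
Its contribution is $2M_h\int d\xi\,\Hh^*\M_-^\dagger C/(1-\xi)$, plus the mirror term and the complex conjugate.

We can read off $C$ from the on-shell amplitude for a quark $a^+$ and a gluon $b^-$ at the complex momenta
\begin{equation}
|a\ra=|b\ra=|K\ra,\qquad |a]=\xi|K]-\tau|\eta],\qquad |b]=(1-\xi)|K]+\tau|\eta] .\label{ab}
\end{equation}
These satisfy $a+b=K$ and $[ab]=\tau$. With $r=\eta$ one has $\varepsilon_-=\sqrt2\,e/(1-\xi)$. The diagram in which $b$ is emitted from the outgoing quark is, for general momenta,
\begin{equation}
-gT^c\,\frac{[a|\slashed\varepsilon_-(\slashed a+\slashed b)\Gamma}{s_{ab}}
=-\sqrt2\,gT^c\,\frac{[a\eta]}{[b\eta][ab]}\,[a|\Gamma .
\end{equation}
The other diagrams sum to $g[a|\varepsilon_{-\alpha}\Gamma^{c\alpha}$. Inserting (\ref{ab}) gives
\begin{equation}
\Pc\M(a^+,b^-)=-\sqrt2\,g\Big[\frac{f(\xi)}{\tau}\M_++\xi R(\xi)+O(\tau)\Big],\qquad
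f(\xi)=\frac{\xi^2}{1-\xi},\label{defR}
\end{equation}
with $R=-C/(1-\xi)$.

Finally, we include the $q\bar q$ term. A quark and an antiquark of equal helicity lie on different fermion lines, so their amplitude has no collinear pole. Let $\M_{q\bar q}(\xi)$ be this amplitude at the momenta $\xi K$ and $(1-\xi)K$, with the spinors $[K|$ and $|K]$. Let $\M_g$ be the Born amplitude for a gluon $K$ of positive helicity. Equations (\ref{FF}) and (\ref{id}) give the factor
\begin{equation}
B=\frac{\sqrt2}{gC_F}\int_0^1d\xi\,\tilde G\,\M_g^{c\dagger}\,{\rm tr}\big[T^c\M_{q\bar q}\big],
\end{equation}
where the trace is over the colors of the pair. Collecting the three terms, we obtain
\begin{equation}
\Delta\sigma=2M_h\,{\rm Re}\!\int\!\frac{dz}{z^2}\LL i\Hp\nabla_\eta(\M_-^\dagger\M_+)
-2\!\int_0^1\!d\xi\,\Hh^*\M_-^\dagger R+B\RR+\text{mirror}.\label{onshell}
\end{equation}
This extends the factorization formula of \cite{KK1} to any tree-level process and to all orders in the gauge links. The vector $w$ still enters through $\nabla_\eta$ and $R$.

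\section{Master formula for the non-pole contribution}

\subsection{Dependence on the gluon momentum fraction}

To determine $R$, we start from generic $a$ and $b$ and apply the shift \cite{BCFW}
\begin{equation}
|\hat b]=|b]+t|a],\qquad |\hat a\ra=|a\ra-t|b\ra .
\end{equation}
In any Feynman-gauge diagram, $t$ flows along a single path from $b$ to $a$. On this path a fermion propagator is $O(1)$, a boson propagator is $O(1/t)$, a three-gluon vertex is at most $O(t)$, and all other vertices are $O(1)$. Each bosonic stretch of the path ends on a fermion line, so it has at least as many propagators as three-gluon vertices. The spinor $[a|$ is unchanged and $\varepsilon_-(\hat b)=O(1/t)$. Hence the amplitude vanishes as $t\to\infty$. It equals the sum of $-\M_L\M_R/P^2$ over the channels that separate $a$ from $b$, summed over the intermediate states.

Consider first a channel in which $b$ joins a single colored hard leg $j$. The pole is at $[\hat bj]=0$. The intermediate parton has the spinors $|j\ra+\kappa_j|b\ra$ and $|j]$, where $\kappa_j=[ab]/[aj]$. The three-point amplitude is $\sqrt2\,gT_j^c\la bj\ra/\kappa_j$ for a quark or a gluon of either helicity. Here $T_j^c$ is the color generator of leg $j$. The channel thus contributes
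\begin{equation}
\frac{\sqrt2\,g\,T^c_j}{\kappa_j[bj]}\,\M_+\Big(|a\ra+\tfrac{[bj]}{[aj]}|b\ra,\,|a]\,;\ |j\ra+\kappa_j|b\ra,\,|j]\Big).\label{soft}
\end{equation}

We now insert (\ref{ab}) and define
\begin{equation}
\omega_j=-\frac{T_K\cdot T_j}{C_F},\qquad x_j=\frac{[\eta j]}{[Kj]},\qquad
D_j=\frac1{[Kj]}\Big(|j]\cdot\frac{\partial}{\partial|K]}-|K\ra\cdot\frac{\partial}{\partial|j\ra}\Big).
\end{equation}
The operators $\omega_j$ are Hermitian, and $\sum_j\omega_j=1$ by color conservation. The derivative $D_j$ annihilates the total momentum. One has $[aj]=[Kj](\xi-\tau x_j)$ and $[bj]=[Kj](1-\xi+\tau x_j)$.

The quark's angle spinor in (\ref{soft}) becomes $|K\ra[Kj]/[aj]$. Rescaling it to $|K\ra$ gives a factor $[aj]/[Kj]$ and turns the square spinor into $|K]-\kappa_j|j]$. After the color projection, (\ref{soft}) is therefore
\begin{equation}
-\sqrt2\,g\,\omega_j\,\frac{f(\xi-\tau x_j)}{\tau}\Big[1-\frac{\tau}{\xi}D_j+O(\tau^2)\Big]\M_+ .
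\end{equation}
The sum over $j$ reproduces the pole in (\ref{defR}).

In every other channel, $a$ joins a set $I$ of hard legs with $1\le|I|\le n-2$. These terms have a finite limit at (\ref{ab}) with $\tau=0$. There the shifted momenta are $\hat a=\xi_IK$ and $\hat b=(1-\xi_I)K$, where $\xi_I=-p_I^2/(2K\cdot p_I)$. The numerator depends on $\xi$ only through $[a|=\xi[K|$. We accordingly define
\begin{equation}
r_I=\frac1{\sqrt2\,g}\,\Pc\sum_{\rm states}\M_L\,\M_R .
\end{equation}
In $\M_L$ the quark has momentum $\xi_IK$ and spinor $[K|$. In $\M_R$ the gluon has the spinors $|K\ra$ and $(1-\xi_I)|K]$. For $|I|=1$ one has $\xi_I=0$, and $\M_L$ is a vertex with a zero-momentum quark. Comparison with (\ref{defR}) gives
\begin{equation}
R(\xi)=-\sum_j\omega_j\Big[x_j\,\frac{2-\xi}{(1-\xi)^2}+\frac{D_j}{1-\xi}\Big]\M_+
+\sum_I\frac{r_I}{(p_I+\xi K)^2} .\label{R}
\end{equation}
The non-pole hard part is thus fixed by poles that lie at the ends of, or outside, the interval $0<\xi<1$. Its dependence on $w$ is confined to the terms with $x_j$. For every process, these have the weight that appears in (\ref{LIR}).

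\subsection{Frame independence}

Let $\Sc_j=\M_-^\dagger\omega_j\M_+$, including the factor $\delta^4$. Since $|\eta]=|j]/[Kj]+x_j|K]$, we have
\begin{equation}
\nabla_\eta=\nabla_j+x_j\,|K]\cdot\frac{\partial}{\partial|K]},\qquad
\nabla_j=\frac{|j]}{[Kj]}\cdot\frac{\partial}{\partial|K]} .
\end{equation}
The degree of $\Sc_j$ in $|K]$ exceeds its degree in $|K\ra$ by two. Both spinors scale as $z^{-1/2}$. At fixed $P_h$ and $p_j$, the last operator therefore acts on $\Sc_j$ as $1-z\,d/dz$. Moreover $x_j\propto z$, because $[K\eta]=1$. An integration by parts gives
\begin{equation}
\int\frac{dz}{z^2}\,\Hp\,\nabla_\eta\Sc_j
=\int\frac{dz}{z^2}\Big[\Hp\,\nabla_j\Sc_j+\big(z\Hp\big)'\,x_j\Sc_j\Big].\label{parts}
\end{equation}

We insert (\ref{R}) and (\ref{parts}) into (\ref{onshell}). The terms that contain $w$ are $x_j\Sc_j\,[\,i(z\Hp)'+2J^*]$ and their mirror images. The mirror of $x_j$ is $-x_j^*$, and that of $\Sc_j$ is $\Sc_j^*$. Their total is therefore
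\begin{equation}
-4M_h\int\frac{dz}{z^2}\Big[\big(z\Hp\big)'-2\,{\rm Im}J\Big]\sum_j{\rm Im}\LL x_j\Sc_j\RR ,
\end{equation}
which vanishes by (\ref{LIR}). Using (\ref{EOM}) in the terms with $D_j$, we arrive at
\begin{align}
\Delta\sigma=2M_h\,{\rm Re}\int\frac{dz}{z^2}\LL&\sum_j\Big[\,i\Hp\,\nabla_j\big(\M_-^\dagger\omega_j\M_+\big)
-\frac{E+i\tilde H}{z}\,\M_-^\dagger\omega_jD_j\M_+\Big]\nn\\
&-2\sum_I\M_-^\dagger r_I\int_0^1d\xi\,\frac{\Hh^*(z,\xi)}{(p_I+\xi K)^2}+B\RR+\text{mirror}.\label{master}
\end{align}

This is the master formula. It contains no reference to $w$, so the cross section is frame independent for every tree-level process. The first line is a sum over color dipoles. It needs only the Born amplitudes and functions of the single variable $z$. Any further information on $\Hh$ enters through the one transform $\int d\xi\,\Hh/(\xi-\xi_I)$. The spin density matrices are arbitrary, so (\ref{master}) covers double-spin asymmetries as well.

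\section{Applications}

\subsection{Hard factors for $2\to2$ scattering}

Let leg 3 be the transversely polarized incoming quark, leg 4 the other incoming particle, and leg 2 the unobserved one. Then $\sh=s_{K2}$, $\tH=s_{K3}$ and $\uh=s_{K4}$. We evaluate the quark terms of (\ref{master}), that is, all terms but $B$.

Here all $r_I$ drop out. A four-point tree amplitude vanishes unless its helicities sum to zero, so the hard legs of $\M_-$ have total helicity $+\frac12$. The transversity and chirality conservation change this to $-\frac12$ on the other side of the cut. Only $I=\{j\}$ occurs. Its vertex $\M_L$ has total helicity $+1$, so the intermediate parton has a helicity lower than that of $j$ by $\frac12$. The helicities in $\M_R$ then sum to $-2$, and $\M_R=0$.

For coplanar momenta we may take real spinors. The transversity supplies the factor $\frac12h_1e^{-i\Phi}$, where $\Phi$ is the azimuth of the spin measured from the scattering plane. The mirror term is the reflection in this plane. It cancels the terms in $\cos\Phi$, including those with $E$, and doubles the terms in $\sin\Phi$.

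Now set $x_j=[2j]/([K2][Kj])$, $\Sc=\sum_j\Sc_j$ and $X=\sum_jx_j\Sc_j$. We use three facts.
\begin{itemize}
\item The integration by parts (\ref{parts}) turns $\Hp\sum_j\nabla_j\Sc_j$ into $\Hp\nabla_2\Sc-(z\Hp)'X$. Under the integral over $p_2$, $\nabla_2$ may be replaced by $D_2$, since the difference is a total derivative.
\item A four-point amplitude can be written with square brackets alone. In that form $D_j\M_+=(D_2-x_j)\M_+$.
\item Complex conjugation reverses all helicities. After the helicity sum, $\Sc$ is therefore a symmetric bilinear form in the amplitudes $\M_+$, and $\M_-^\dagger D_2\M_+=\frac12D_2\Sc$.
\end{itemize}
With (\ref{EOM}), the integrand becomes $2M_hh_1\sin\Phi$ times
\begin{equation}
\Big(\Hp-z\frac{d\Hp}{dz}\Big)X+\frac Hz\Big(X-\frac12D_2\Sc\Big).\label{integrand}
\end{equation}

Let $\sg$ be the twist-2 hard factor for transverse spin transfer, and let $\sg_j$ be the same quantity with $\omega_j$ inserted. Up to a constant and the factor $\delta^4$, $\Sc_j=\varphi\,\sg_j$ with the phase $\varphi=[K2]\la23\ra/(\la K2\ra[23])$. Put $\nu=-1/([K2][K3]\la23\ra)$. Momentum conservation gives $x_3=\nu\uh$ and $x_4=-\nu\tH$. Direct differentiation gives $D_2\sh=0$ and $D_2\ln\varphi=D_2\ln\uh=-\nu\tH$. After removing the common factor $\varphi\nu\tH\uh$, the two coefficients in (\ref{integrand}) are
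\begin{equation}
\tilde S_{H_1^\perp}=\frac{\sg_3}{\tH}-\frac{\sg_4}{\uh},\qquad
\tilde S_H=\tilde S_{H_1^\perp}+\frac1{2\uh}\frac{\partial(\uh\sg)}{\partial\uh}\Big|_{\sh},\label{twotwo}
\end{equation}
where $\tH=-\sh-\uh$ in the derivative.

These expressions can be checked against the diagrammatic calculation of \cite{MP}, in the form given in \cite{GKPP}. For $qq'\to qq'$ one has
\begin{equation}
\sg=-\frac{N^2-1}{N^2}\frac{\sh\uh}{\tH^2},\qquad
\sg_3=-\frac{\sg}{N^2-1},\qquad \sg_4=\frac{N^2-2}{N^2-1}\,\sg .
\end{equation}
For $q\bar q'\to q\bar q'$ the only change is $\sg_4=2\sg/(N^2-1)$. For $qg\to qg$ one has
\begin{equation}
\sg=1-\frac1{N^2}-\frac{2\sh\uh}{\tH^2},\quad
\sg_3=\frac{2\sh\uh/\tH^2+1/N^2}{N^2-1},\quad
\sg_4=\frac{\sh^2}{\tH^2}-\frac{\uh(2\sh+\uh)}{(N^2-1)\tH^2} .
\end{equation}
Equation (\ref{twotwo}) then reproduces both hard factors in each of Eqs.~(19), (23) and (18) of \cite{GKPP}. For example,
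\begin{equation}
\tilde S^{qg\to qg}_{H_1^\perp}=-\frac1{N^2\tH}+\frac{\sh(\uh-\sh)}{(N^2-1)\tH^3}-\frac{\sh^2}{\tH^2\uh}.
\end{equation}

\subsection{Relations among the structure functions in SIDIS}

We use the frame in which $q=(0,0,0,-Q)$, the nucleon moves along $+z$, and $P_h\propto(1+\rho^2,2\rho,0,\rho^2-1)$. Here $\rho=q_T/Q$ and $q_T=P_{hT}/z_h$. Let $T,X,Y,Z$ now denote the unit vectors of this frame, and let $n_\pm=X\pm iY$. Leg 3 is again the incoming quark and leg 2 the unobserved parton.

Let $W(\zeta,\zeta')$ be the part of the hadronic tensor in which the incoming quark has helicity $+$ in the amplitude and $-$ in the conjugate amplitude. It is contracted with the vectors $\zeta$ and $\zeta'$ and symmetrized. The single-spin cross section is proportional to ${\rm Re}[e^{-i(\phi_h-\phi_S)}L\cdot W]$. With symmetrized products, the leptonic tensor is
\begin{align}
\frac{L}{Q^2}={}&\sinh^2\!\psi\;TT+\sinh\psi\cosh\psi\;T\big(e^{-i\phi_h}n_++e^{i\phi_h}n_-\big)\nn\\
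&+\tfrac14\sinh^2\!\psi\,\big(e^{-2i\phi_h}n_+n_++e^{2i\phi_h}n_-n_-\big)+\tfrac12(1+\cosh^2\!\psi)\,n_+n_- .
\end{align}
The ratio of the longitudinal and transverse photon fluxes is $\epsilon=\sinh^2\psi/(1+\cosh^2\psi)$. In the standard decomposition \cite{Bacchetta}, the structure functions $F_{UT,L}^{\sin(\phi_h-\phi_S)}$, $F_{UT}^{\sin(2\phi_h-\phi_S)}$ and $F_{UT}^{\sin(3\phi_h-\phi_S)}$ are multiplied by $\epsilon$, $\sqrt{2\epsilon(1+\epsilon)}$ and $\epsilon$. With a common normalization they are, in this order,
\begin{equation}
2\,{\rm Im}\,W(T,T),\qquad {\rm Im}\,W(T,n_+),\qquad \tfrac12\,{\rm Im}\,W(n_+,n_+).\label{SF}
\end{equation}

Consider the photon polarization
\begin{equation}
m=n_++\rho\,(T+Z),\qquad m^\mu\propto\la3|\gamma^\mu|K] .
\end{equation}
The two forms agree because both are null, are orthogonal to $p_3$ and $P_h$, and annihilate $|3\ra$. The vector $m$ is independent of the partonic momentum fractions, up to normalization. It satisfies $[K|\slashed m=0$, $\slashed m|K]=0$ and $\slashed m|3\ra=0$.

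In both Born diagrams for $\gamma^*q\to qg$ the photon vertex is next to $[K|$ or $|3\ra$. Hence $\M_+(m)=0$, and likewise $\M_-(m^*)=0$. In (\ref{onshell}), every term with $R$ contains one of these amplitudes as a factor. The derivative term contains both, so it vanishes too.

The term $B$ has four diagrams, with the fermion lines $[K|\cdots|3\ra$ and $\la2|\cdots|K]$. In three of them $\slashed m$ is next to $[K|$, $|3\ra$ or $|K]$. The fourth is proportional to
\begin{equation}
\la2|\slashed m(\slashed K+\slashed p_3)\gamma^\mu|K]\,[K|\gamma_\mu|3\ra\ \propto\ m\cdot m=0 .
\end{equation}
The case in which the pair is in the conjugate amplitude follows by reflection, and incoming antiquarks follow by charge conjugation.

We have shown that $W(m,m)=0$. Current conservation removes the component along $Z$. By (\ref{SF}), the complete leading-order twist-3 fragmentation contribution therefore satisfies
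\begin{equation}
F_{UT}^{\sin(3\phi_h-\phi_S)}+\frac{q_T}{Q}\,F_{UT}^{\sin(2\phi_h-\phi_S)}
+\frac{q_T^2}{4Q^2}\,F_{UT,L}^{\sin(\phi_h-\phi_S)}=0 .\label{null}
\end{equation}
This holds for any $N$, for any transversity and fragmentation functions, and for any ratio $q_T/Q$ in the collinear regime. It is a single-spin analogue of the Lam--Tung relation \cite{LT}. At this order, a nonzero value of the left-hand side can only come from the twist-3 distributions of the nucleon.

The master formula says more about these three structure functions. Define $U(\zeta)=[K|\slashed\zeta\slashed q|K]$ and $V(\zeta)=\la3|\slashed\zeta\slashed q|3\ra$. For the two helicities of the unobserved gluon, the Born amplitudes are
\begin{equation}
\M_+(2^+)\propto\frac{V}{\la K2\ra\la23\ra},\qquad \M_+(2^-)\propto\frac{U}{[K2][23]} .
\end{equation}
In $\M_-^\dagger$ the roles of $U$ and $V$ are exchanged. Now $V$ is independent of $K$ and vanishes for $\zeta=T$ and $\zeta=n_+$. Hence the terms of (\ref{master}) with $\Hp$ do not contribute to (\ref{SF}). Neither do the term with $D_2$ and the configuration $2^-$.

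The term with $D_3$, the channel $I=\{2\}$ and $B$ all carry the color factor $\omega_3=-1/(N^2-1)$. The only other nonzero channel is the one in which $I$ is the lepton pair. There $\M_L=[K|\slashed\zeta|P\ra$ with $P=\xi_IK-q$. Since $|P\ra\propto\slashed q|K]$, this is proportional to $U(\zeta)$, and so $W\propto U(\zeta)U(\zeta')$. From $U(m)=0$ we have $U(n_+)=-\rho\,U(T)$. Apart from terms with the explicit factor $1/(N^2-1)$, the fragmentation contribution thus obeys
\begin{equation}
F_{UT,L}^{\sin(\phi_h-\phi_S)}:F_{UT}^{\sin(2\phi_h-\phi_S)}:F_{UT}^{\sin(3\phi_h-\phi_S)}
=4:-\frac{2q_T}{Q}:\frac{q_T^2}{Q^2} .
\end{equation}
In this approximation, all three are convolutions of the transversity with the single integral
\begin{equation}
\int_0^1d\xi\,\frac{{\rm Im}\,\Hh(z,\xi)}{Q^2-\xi\,(z_h/z)(Q^2-q_T^2)} .
\end{equation}
They are therefore sensitive to the $\xi$-dependence of $\Hh$ beyond the two moments (\ref{EOM}) and (\ref{LIR}) that enter $2\to2$ scattering.

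\section{Summary}

We have derived the twist-3 fragmentation contribution for a spinless hadron in any massless tree-level process. A single Ward identity absorbs all longitudinal gluons into the gauge links, and the remaining hard parts are on-shell amplitudes. Their dependence on the light-cone vector has a universal form, which the Lorentz invariance relation cancels. The resulting master formula (\ref{master}) reproduces the known $pp$ hard factors in the channels we compared, and it applies to any number of final-state partons. In SIDIS, the combination (\ref{null}) is free of the fragmentation contribution at leading order. Its measurement at the EIC would isolate the twist-3 distributions. Loop corrections to the hard part and polarized final hadrons lie outside the present derivation.

\begin{thebibliography}{99}
\bibitem{KYZ} Z.-B.~Kang, F.~Yuan and J.~Zhou, Phys. Lett. B 691 (2010) 243.
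\bibitem{MP} A.~Metz and D.~Pitonyak, Phys. Lett. B 723 (2013) 365.
\bibitem{YZ} F.~Yuan and J.~Zhou, Phys. Rev. Lett. 103 (2009) 052001.
\bibitem{KK1} K.~Kanazawa and Y.~Koike, proceedings of DIS2013, arXiv:1307.0023.
\bibitem{KK2} K.~Kanazawa and Y.~Koike, Phys. Rev. D 88 (2013) 074022, arXiv:1309.1215.
\bibitem{KYY} Y.~Koike, K.~Yabe and S.~Yoshida, arXiv:2107.03113.
\bibitem{IKYY} R.~Ikarashi, Y.~Koike, K.~Yabe and S.~Yoshida, arXiv:2206.14965.
\bibitem{SS} D.~Scantamburlo and M.~Schlegel, arXiv:2603.10628.
\bibitem{KKMPS} K.~Kanazawa, Y.~Koike, A.~Metz, D.~Pitonyak and M.~Schlegel, Phys. Rev. D 93 (2016) 054024, arXiv:1512.07233.
\bibitem{GKPP} L.~Gamberg, Z.-B.~Kang, D.~Pitonyak and A.~Prokudin, Phys. Lett. B 770 (2017) 242, arXiv:1701.09170.
\bibitem{Ratcliffe} P.~G.~Ratcliffe, hep-ph/9806369.
\bibitem{KT} Y.~Koike and K.~Tanaka, hep-ph/0612117.
\bibitem{BM} D.~Boer and P.~J.~Mulders, hep-ph/9906223.
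\bibitem{SCET} C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, Phys. Rev. D 65 (2002) 054022; M.~Beneke, A.~P.~Chapovsky, M.~Diehl and T.~Feldmann, Nucl. Phys. B 643 (2002) 431.
\bibitem{Abbott} L.~F.~Abbott, Nucl. Phys. B 185 (1981) 189.
\bibitem{VMS} A.~Vladimirov, V.~Moos and I.~Scimemi, JHEP 01 (2022) 110.
\bibitem{BCFW} R.~Britto, F.~Cachazo, B.~Feng and E.~Witten, Phys. Rev. Lett. 94 (2005) 181602.
\bibitem{Casali} E.~Casali, JHEP 08 (2014) 077.
\bibitem{CES} M.~Czakon, F.~Eschment and T.~Schellenberger, arXiv:2307.02286.
\bibitem{DS} J.~Dong and S.~Stieberger, arXiv:2609.00120.
\bibitem{MM} S.~Meissner and A.~Metz, Phys. Rev. Lett. 102 (2009) 172003.
\bibitem{Bacchetta} A.~Bacchetta, M.~Diehl, K.~Goeke, A.~Metz, P.~J.~Mulders and M.~Schlegel, JHEP 02 (2007) 093.
\bibitem{LT} C.~S.~Lam and W.-K.~Tung, Phys. Rev. D 18 (1978) 2447.
\end{thebibliography}

\end{document}
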